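\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ah}{\widehat{\alpha}}
\newcommand{\Xt}{\widetilde{X}}

\title{A short proof of the prediction rate for smoothing splines\\
in functional linear regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the prediction of a scalar response from a random curve
recorded on a grid. We give a short, self-contained proof of the rate of
convergence that Crambes, Kneip and Sarda obtained for their smoothing splines
estimator. The curves may be dependent, their covariance operator need not be
related to the penalty, and the whole original range of smoothing parameters is
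covered. The proof takes place in the Hilbert norm defined by the penalized
criterion. It uses Taylor's formula, orthogonal projections and the
Cauchy--Schwarz inequality, and needs neither spline theory nor eigenvalue
asymptotics. The continuity condition on the curves is taken in the form in
which the original proof uses it. An example shows that the theorem fails if
this condition is imposed only on a single curve.

\medskip\noindent
\emph{Key words and phrases.} Functional linear regression, smoothing splines,
prediction error, rates of convergence.
\end{abstract}

\section{Introduction}\label{sec1}

A scalar response often has to be predicted from a whole curve, as when
tomorrow's ozone peak is forecast from today's hourly concentrations. The usual
model for such data is
\begin{equation}\label{model}
Y_i=\alpha_0+\langle\alpha,X_i\rangle+\varepsilon_i,\qquad i=1,\ldots,n,
\end{equation}
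where $\langle\cdot,\cdot\rangle$ is the inner product of $L^2([0,1])$, with
norm $\|\cdot\|$. The curves $X_1,\ldots,X_n$ may be dependent. They share the
law of a random function $X$ with $\E\|X\|^2<\infty$ and covariance operator
$\Gamma$, and they are recorded at $t_j=(j-1/2)/p$, $j=1,\ldots,p$. The errors
are i.i.d., have mean zero and variance $\sigma^2$, and are independent of the
curves. For prediction, the relevant semi-norm is
$\|u\|_\Gamma^2=\E\langle u,X-\E X\rangle^2$.

Crambes, Kneip and Sarda \cite{CKS} analyzed a smoothing splines estimator $\ah$
with smoothing parameter $\rho$, which goes back to Cardot et al.\ \cite{CCKS}.
Their main result, Theorem~3 of \cite{CKS}, is the bound
\begin{equation}\label{main}
\|\ah-\alpha\|_\Gamma^2
=O_P\bigl(\rho+(n\rho^{1/(2m+2q+1)})^{-1}+n^{-(2q+1)/2}\bigr).
\end{equation}
Here $\alpha$ has $m$ derivatives, and $X$ can be approximated to order $k^{-q}$
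from $k$-dimensional spaces. For $q\ge1/2$ the best choice of $\rho$ gives the
rate $n^{-(2m+2q+1)/(2m+2q+2)}$. The proof in \cite{CKS} passes to $p\times p$
matrices by natural spline interpolation and relies on the eigenvalue estimates
of Utreras \cite{Ut}. To return from vectors to functions, it then has to bound
the grid values of $\ah$, its $m$th derivative, its Taylor coefficients and its
$L^2$ norm, one after another.

Much later work uses reproducing kernels: see Yuan and Cai \cite{YC}, Cai and
Yuan \cite{CY} or Tong and Ng \cite{TN}. These papers treat independent, fully
observed curves. They start from an assumption on the joint spectrum of kernel
and covariance, whereas for \eqref{main} the exponent $2m+2q+1$ has to be
derived. A textbook account of penalized estimation in model \eqref{model} is
given by Hsing and Eubank \cite[Chapter 11]{HE}. Mourtada and Rosasco \cite{MR}
have a brief analysis of ridge regression, for independent and bounded
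covariates. For independent curves observed at discrete points, other estimators
are studied by Kalogridis and Nagy \cite{KN}, Sphabmixay \cite{Sp} and Yan and
Yao \cite{YY}. The results of \cite{CKS} remain in use as a tool, for instance
in Kneip, Liebl and Otto \cite{KLO}, and we know of no earlier simplification of
their proof in the original generality.

In Section~\ref{sec2} we recall the estimator and introduce the quadratic part
$B$ of its criterion, which is a squared Hilbert norm on the Sobolev space.
Working with $B$ shortens each stage of the argument. For the variance, we
impose $(m+1)k$ explicit linear constraints. Each costs at most $\sigma^2/n$,
and Taylor's formula controls what is left, so no spline eigenvalues are needed.
The discretization error is dominated by $B$ for all functions at once, so the
regularity of $\ah$ needs no separate study. Finally, one weighted
Cauchy--Schwarz inequality leads from the empirical covariance to $\Gamma$.

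The individual devices have precedents. Discarding $O(k)$ directions for the
curves and $O(k)$ for the penalty is done in spectral form in \cite{CKS}, and
the cut-off of order $\sqrt n$ in the last step is also taken from there.
Subspaces of finite codimension on which Sobolev functions are small are
classical in the theory of widths (Pinkus \cite{Pi}). The penalty is used to
control the discretization error of the estimator in \cite{CKS} and \cite{KN}.
The weighted inequality is a coordinate form of the perturbation bound by the
effective dimension that is familiar in ridge regression: see Caponnetto and De
Vito \cite{CD}, Hsu, Kakade and Zhang \cite{HKZ} and, for functional data,
\cite{CY,TN}. Our contribution is to arrange these devices so that the rest of
the original argument can be dropped.

Section~\ref{sec3} states the results, numbered as in \cite{CKS}. One hypothesis
needs care. The H\"older condition of \cite{CKS} is printed for a single curve,
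but the proof there applies it to an average over the sample. We assume exactly
the averaged bound used in that proof, and we show that \eqref{main} is false
under the single-curve reading. All remaining proofs are in Section~\ref{sec4}.
The lower bound, the cross-validation result and the errors-in-variables
extension of \cite{CKS} are separate matters and are not treated here.

\section{Smoothing splines estimation of the slope function}\label{sec2}

Fix an integer $m\ge1$, let $H=W^{m,2}([0,1])$, and suppose that $p\ge m$. Write
\[
\langle f,g\rangle_p=\frac1p\sum_{j=1}^pf(t_j)g(t_j),\qquad
\|f\|_p^2=\langle f,f\rangle_p,\qquad \Xt_i=X_i-\overline X,
\]
and let $\|\cdot\|_\infty$ be the supremum norm. The two empirical versions of
$\|\cdot\|_\Gamma$ are
\[
\|u\|_{\Gamma_n}^2=\frac1n\sum_{i=1}^n\langle u,\Xt_i\rangle^2,\qquad
\|u\|_{\Gamma_{n,p}}^2=\frac1n\sum_{i=1}^n\langle u,\Xt_i\rangle_p^2.
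\]
Let $\pi_u$ be the polynomial of degree less than $m$ that is closest to $u$ in
$\|\cdot\|_p$. On $H$ define
\[
J(u,w)=\langle\pi_u,\pi_w\rangle_p+\langle u^{(m)},w^{(m)}\rangle,\qquad
B(u,w)=\frac1n\sum_{i=1}^n\langle u,\Xt_i\rangle_p\langle w,\Xt_i\rangle_p
+\rho J(u,w),
\]
where $\rho>0$. We abbreviate $J(u)=J(u,u)$ and
$B(u)=B(u,u)=\|u\|_{\Gamma_{n,p}}^2+\rho J(u)$. The estimators of \cite{CKS} are
\begin{equation}\label{est}
\ah=\operatorname*{argmin}_{a\in H}\Bigl\{\frac1n\sum_{i=1}^n
\bigl(Y_i-\overline Y-\langle a,\Xt_i\rangle_p\bigr)^2+\rho J(a)\Bigr\},
\qquad \ah_0=\overline Y-\langle\ah,\overline X\rangle .
\end{equation}
The next lemma contains all that we need to know about the penalty.

\begin{lemma}\label{lem1}
\textup{(a)} There is a constant $K$, depending only on $m$, such that
$\|u\|_\infty^2+\|u'\|^2\le KJ(u)$ for all $u\in H$.

\textup{(b)} For every integer $k\ge1$ there is a closed subspace $V_k\subset H$
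of codimension at most $mk$ on which $\|u\|_p^2\le2k^{-2m}J(u)$.
\end{lemma}

\begin{proof}
If $u,u',\ldots,u^{(m-1)}$ vanish at $s$, then Taylor's formula and the
Cauchy--Schwarz inequality give
\begin{equation}\label{taylor}
u(t)^2\le(t-s)^{2m-1}\int_s^tu^{(m)}(x)^2\,dx,\qquad s\le t\le1.
\end{equation}

(a) Write $u=P+R$, where $P$ is the Taylor polynomial of degree $m-1$ at $0$. By
\eqref{taylor}, $\|R\|_\infty\le\|u^{(m)}\|$. Also $\|R'\|\le\|u^{(m)}\|$,
trivially if $m=1$ and by \eqref{taylor} with $m-1$ in place of $m$ otherwise.
Since $P=\pi_u-\pi_R$, we have $\|P\|_p\le\|\pi_u\|_p+\|u^{(m)}\|$. The Gram
matrices of $1,t,\ldots,t^{m-1}$ for $\langle\cdot,\cdot\rangle_p$, $p\ge m$,
are positive definite and have a positive definite limit. Hence the coefficients
of $P$ are bounded by a multiple of $\|P\|_p$, uniformly in $p$, and (a)
follows.

(b) If $k>p$, take the functions that vanish on the grid. If $k\le p$, take
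those for which $u,\ldots,u^{(m-1)}$ vanish at $0,1/k,\ldots,(k-1)/k$. Each
interval $[l/k,(l+1)/k)$ contains at most $p/k+1\le2p/k$ grid points. Summing
\eqref{taylor} over the grid therefore gives
$\|u\|_p^2\le(2/k)\,k^{1-2m}\|u^{(m)}\|^2$.
\end{proof}

By part (a), for given curves $B(u)$ is equivalent to
$\|u\|_\infty^2+\|u^{(m)}\|^2$, so $(H,B)$ is a Hilbert space. By the Riesz
representation theorem, $\ah$ exists, is unique and is characterized by
\begin{equation}\label{normal}
B(\ah,u)=\frac1n\sum_{i=1}^n(Y_i-\overline Y)\langle u,\Xt_i\rangle_p
\qquad\text{for all }u\in H.
\end{equation}

\section{Theoretical results}\label{sec3}

\subsection{Rates of convergence}\label{sec31}

The only condition on the slope function is the following.
\begin{itemize}
\item[(A.1)] $\alpha\in H$.
\end{itemize}
Let $\E_\varepsilon$ denote expectation given the curves. We split $\ah-\alpha$
into the bias $b=\E_\varepsilon\ah-\alpha$ and the noise term
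$v=\ah-\E_\varepsilon\ah$. For $u\in H$ and a finite-dimensional space
$\mathcal L$ of functions, put
\[
d_i(u)=\langle u,\Xt_i\rangle-\langle u,\Xt_i\rangle_p,\qquad
D(u)=\frac1n\sum_{i=1}^nd_i(u)^2,\qquad
e(\mathcal L)=\frac1n\sum_{i=1}^n\min_{f\in\mathcal L}\|\Xt_i-f\|_p^2 .
\]

\begin{theorem}\label{thm1}
Assume \textup{(A.1)}. For all curves $X_1,\ldots,X_n$, all $p\ge m$, $\rho>0$
and $k\ge1$, and every $\mathcal L$ of dimension at most $k$,
\begin{align}
B(b)&\le\rho J(\alpha)+D(\alpha),\label{bias}\\
\E_\varepsilon\|v\|^2&\le\frac{K\sigma^2}{n\rho},\label{varL2}\\
\E_\varepsilon B(v)&\le\frac{\sigma^2}{n}
\Bigl((m+1)k+\frac{2e(\mathcal L)}{\rho k^{2m}}\Bigr).\label{var}
\end{align}
\end{theorem}

For the best $\mathcal L$, the quantity $e(\mathcal L)$ is the sum of all but
the $k$ largest eigenvalues of the discretized empirical covariance operator.
Up to the values of the constants, \eqref{bias} and \eqref{var} thus give
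Theorem~1 of \cite{CKS}, with the larger quantity $B$ in place of
$\|\cdot\|_{\Gamma_{n,p}}^2$.

We turn to the conditions on the curves. Let $f^\circ$ be the step function
equal to $f(t_j)$ on $[(j-1)/p,j/p)$.
\begin{itemize}
\item[(A.2$'$)] For some $0<\kappa\le1$,
$\;\frac1n\sum_{i=1}^n\|\Xt_i-\Xt_i^\circ\|^2=O_P(p^{-2\kappa})$.
\item[(A.3)] For some $q\ge0$ and $C_1<\infty$ there are spaces $\mathcal L_k$
of square integrable functions, with $\dim\mathcal L_k=k$, such that
$\E\inf_{f\in\mathcal L_k}\|X-f\|_\infty^2\le C_1k^{-2q}$ for all $k\ge1$.
\end{itemize}
Condition (A.2$'$) is discussed in Section~\ref{sec32}. We let $n,p\to\infty$ in
such a way that
\begin{equation}\label{regime}
\rho\to0,\qquad 1/(n\rho)=O(1),\qquad p^{-2\kappa}=O(\rho).
\end{equation}
This includes the regime of \cite{CKS}, where $\rho\to0$, $1/(n\rho)\to0$ and
$np^{-2\kappa}=O(1)$. Set
\[
\gamma_n=\rho+(n\rho^{1/(2m+2q+1)})^{-1}.
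\]

\begin{theorem}\label{thm2}
Under \textup{(A.1), (A.2$'$), (A.3)} and \eqref{regime},
\[
\|\ah-\alpha\|_{\Gamma_{n,p}}^2+\|\ah-\alpha\|_{\Gamma_n}^2=O_P(\gamma_n)
\qquad\text{and}\qquad\|\ah-\alpha\|=O_P(1).
\]
\end{theorem}

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the positive eigenvalues of $\Gamma$.
Fix corresponding orthonormal eigenfunctions $\zeta_1,\zeta_2,\ldots$ and put
$\tau_{ri}=\langle X_i-\E X,\zeta_r\rangle$. The last condition restricts the
fourth moments and the dependence of the curves. Like (A.1) and (A.3), it is
taken from \cite{CKS}.
\begin{itemize}
\item[(A.4)] For some $C_2<\infty$ and all $n,r,s$,
$\;\operatorname{Var}\bigl(\frac1n\sum_{i=1}^n\tau_{ri}\tau_{si}\bigr)
\le C_2\lambda_r\lambda_s/n$. In addition,
$\|\overline X-\E X\|^2=O_P(n^{-1})$.
\end{itemize}

\begin{theorem}\label{thm3}
Under \textup{(A.1), (A.2$'$), (A.3), (A.4)} and \eqref{regime},
\begin{equation}\label{rate}
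\|\ah-\alpha\|_\Gamma^2=O_P\bigl(\gamma_n+n^{-(2q+1)/2}\bigr).
\end{equation}
If $X_{n+1}$ is a copy of $X$ independent of the sample, then
\begin{equation}\label{pred}
\E\Bigl(\bigl(\ah_0+\langle\ah,X_{n+1}\rangle-\alpha_0
-\langle\alpha,X_{n+1}\rangle\bigr)^2\Bigm|\ah_0,\ah\Bigr)
=\|\ah-\alpha\|_\Gamma^2+O_P(n^{-1}).
\end{equation}
\end{theorem}

\subsection{The continuity condition}\label{sec32}

As printed, condition (A.2) of \cite{CKS} asks that, for some $0<\kappa<1$ and
each $\delta>0$, there be a constant $C$ with
\begin{equation}\label{holder}
\Prob\bigl(|X(t)-X(s)|\le C|t-s|^\kappa\text{ for all }s,t\bigr)\ge1-\delta.
\end{equation}
In the proof of Theorem~2 of \cite{CKS}, it is used as the bound (A.2$'$); see
the step leading to (6.15) there. That bound does hold if \eqref{holder} is
understood for $X_1,\ldots,X_n$ simultaneously, with $C$ independent of $n$. By
Markov's inequality it also holds whenever
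$\E|X(t)-X(s)|^2\le C|t-s|^{2\kappa}$, the condition adopted in \cite{KN}. This
covers all curves with a square integrable H\"older constant, and all Gaussian
curves satisfying \eqref{holder}.

For a single curve, however, \eqref{holder} only says that the H\"older constant
is almost surely finite. No proof can succeed under this reading.

\begin{proposition}\label{prop1}
Fix $m$, the law of the errors and a sequence $\rho=\rho_n>0$, and let $p=n$.
There are i.i.d.\ curves and a slope $\alpha\in H$ with the following
properties. The curves are almost surely Lipschitz, and they satisfy
\textup{(A.3)} for every $q$ and \textup{(A.4)} for a suitable system
$(\zeta_r)$. Yet $\|\ah-\alpha\|_\Gamma^2$ is not $O_P(n^{-\beta})$ for any
$\beta>0$.
\end{proposition}

In this example \eqref{holder} holds with $\kappa=1/2$, and $np^{-2\kappa}=1$.
The proposition serves only to justify (A.2$'$) and is not used in the proofs of
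the theorems.

\section{Proof of the results}\label{sec4}

\subsection{Proof of Theorem \ref{thm1}}

We have $Y_i-\overline Y=\langle\alpha,\Xt_i\rangle_p+d_i(\alpha)
+\varepsilon_i-\overline\varepsilon$ and $\sum_i\Xt_i=0$. Hence \eqref{normal}
gives, for all $u\in H$,
\begin{equation}\label{bv}
B(b,u)=\frac1n\sum_{i=1}^nd_i(\alpha)\langle u,\Xt_i\rangle_p-\rho J(\alpha,u),
\qquad
B(v,u)=\frac1n\sum_{i=1}^n\varepsilon_i\langle u,\Xt_i\rangle_p .
\end{equation}
With $u=b$, the Cauchy--Schwarz inequality yields
$B(b)\le(D(\alpha)+\rho J(\alpha))^{1/2}B(b)^{1/2}$, which is \eqref{bias}.

For any $u\in H$ that does not depend on the errors,
\begin{equation}\label{one}
\E_\varepsilon B(v,u)^2=\frac{\sigma^2}{n}\|u\|_{\Gamma_{n,p}}^2
\le\frac{\sigma^2}{n}B(u).
\end{equation}
Lemma~\ref{lem1}(a) shows that $u(t)^2\le KB(u)/\rho$ on $H$. Evaluation at $t$
therefore has the form $B(\cdot,g_t)$ with $B(g_t)\le K/\rho$. Taking $u=g_t$ in
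\eqref{one} gives $\E_\varepsilon v(t)^2\le K\sigma^2/(n\rho)$, and
\eqref{varL2} follows by integration.

For \eqref{var}, consider the closed subspace
\[
V=\{u\in V_k:\ \langle u,f\rangle_p=0\text{ for all }f\in\mathcal L\},
\]
whose codimension is at most $(m+1)k$. Decompose $v=v_1+v_2$ orthogonally in
$(H,B)$, with $v_1\in V^\perp$ and $v_2\in V$. Summing \eqref{one} over a
$B$-orthonormal basis of $V^\perp$ gives
\[
\E_\varepsilon B(v_1)\le(m+1)k\,\sigma^2/n .
\]
Let $f_i\in\mathcal L$ attain the minima in $e(\mathcal L)$, and put
$G=\frac1n\sum_i\varepsilon_i(\Xt_i-f_i)$, so that
$\E_\varepsilon\|G\|_p^2=\sigma^2e(\mathcal L)/n$. Since
$\langle v_2,f_i\rangle_p=0$, \eqref{bv} and Lemma~\ref{lem1}(b) give
\[
B(v_2)=B(v,v_2)=\langle v_2,G\rangle_p
\le\Bigl(\frac{2B(v_2)}{\rho k^{2m}}\Bigr)^{1/2}\|G\|_p .
\]
Thus $\E_\varepsilon B(v_2)\le2\sigma^2e(\mathcal L)/(n\rho k^{2m})$. As
$B(v)=B(v_1)+B(v_2)$, this proves \eqref{var}.\qed

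\subsection{Proof of Theorem \ref{thm2}}

Since $\langle u,\Xt_i\rangle_p=\langle u^\circ,\Xt_i^\circ\rangle$, we have
\[
d_i(u)=\langle u-u^\circ,\Xt_i\rangle+\langle u^\circ,\Xt_i-\Xt_i^\circ\rangle .
\]
Clearly $\|u^\circ\|\le\|u\|_\infty$, and the Cauchy--Schwarz inequality on each
cell of the grid gives $\|u-u^\circ\|\le\|u'\|/p$. By Lemma~\ref{lem1}(a), for
all $u\in H$,
\begin{equation}\label{quad}
D(u)\le\omega J(u),\qquad\text{where }\
\omega=\frac Kn\sum_{i=1}^n
\bigl(p^{-2}\|\Xt_i\|^2+\|\Xt_i-\Xt_i^\circ\|^2\bigr).
\end{equation}
From $\E\|X\|^2<\infty$, (A.2$'$) and \eqref{regime} we get
$\omega=O_P(p^{-2\kappa})=O_P(\rho)$. Since
$J(\alpha)\le\|\alpha\|_\infty^2+\|\alpha^{(m)}\|^2$, \eqref{bias} now shows
that $B(b)=O_P(\rho)$.

Take $k=\lceil\rho^{-1/(2m+2q+1)}\rceil$ and $\mathcal L=\mathcal L_k$. Least
squares residuals are linear in the curve, and centering does not increase a
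mean square, so (A.3) gives $\E\,e(\mathcal L_k)\le C_1k^{-2q}$. As
$\rho^{-1}k^{-2m-2q}\le k$, \eqref{var} yields
$\E B(v)\le(m+1+2C_1)\sigma^2k/n$. For $h=\ah-\alpha=b+v$ we obtain
$\|h\|_{\Gamma_{n,p}}^2\le B(h)=O_P(\gamma_n)$. Then \eqref{quad} gives
\[
\|h\|_{\Gamma_n}^2\le2\|h\|_{\Gamma_{n,p}}^2+2D(h)
\le2(1+\omega/\rho)B(h)=O_P(\gamma_n).
\]
Finally, $\|b\|^2\le KB(b)/\rho=O_P(1)$, and $\|v\|^2=O_P(1)$ by \eqref{varL2}
and \eqref{regime}.\qed

\subsection{Proof of Theorem \ref{thm3}}

Fix $\eta>0$, and let $\ell=\lceil\eta\sqrt n\,\rceil$ and
$\mu=\ell^{-(2q+1)}$. Let $\Pi$ be the orthogonal projection of $L^2([0,1])$
onto $\mathcal L_\ell$, and $Q=I-\Pi$. By (A.3),
\[
\sum_r\lambda_r\|Q\zeta_r\|^2=\E\|Q(X-\E X)\|^2\le\E\|QX\|^2\le C_1\ell^{-2q}.
\]
Since $\|\Pi\zeta_r\|^2+\|Q\zeta_r\|^2=1$, it follows that
\begin{equation}\label{dim}
\sum_r\frac{\lambda_r}{\lambda_r+\mu}
\le\sum_r\|\Pi\zeta_r\|^2+\frac1\mu\sum_r\lambda_r\|Q\zeta_r\|^2
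\le(1+C_1)\ell .
\end{equation}
Define
\[
\Delta_{rs}=\frac1n\sum_{i=1}^n\tau_{ri}\tau_{si}-\lambda_r\mathbf 1\{r=s\},
\qquad
S^2=\sum_{r,s}\frac{\Delta_{rs}^2}{(\lambda_r+\mu)(\lambda_s+\mu)} .
\]
The $\Delta_{rs}$ have mean zero, so (A.4) and \eqref{dim} give
$\E S^2\le C_2(1+C_1)^2\ell^2/n$. By Markov's inequality,
\begin{equation}\label{event}
\limsup_{n\to\infty}\Prob(S>1/2)\le4C_2(1+C_1)^2\eta^2 .
\end{equation}

Let $h=\ah-\alpha$ and $h_r=\langle h,\zeta_r\rangle$. Almost surely,
$X_i-\E X=\sum_r\tau_{ri}\zeta_r$ in $L^2([0,1])$. The Cauchy--Schwarz
inequality over the pairs $(r,s)$ therefore yields
\[
\Bigl|\frac1n\sum_{i=1}^n\langle h,X_i-\E X\rangle^2-\|h\|_\Gamma^2\Bigr|
=\Bigl|\sum_{r,s}\Delta_{rs}h_rh_s\Bigr|
\le S\sum_r(\lambda_r+\mu)h_r^2
\le S\bigl(\|h\|_\Gamma^2+\mu\|h\|^2\bigr).
\]
The average on the left equals
$\|h\|_{\Gamma_n}^2+\langle h,\overline X-\E X\rangle^2$. Hence, on the event
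$S\le1/2$,
\[
\|h\|_\Gamma^2\le2\|h\|_{\Gamma_n}^2
+\bigl(2\|\overline X-\E X\|^2+\mu\bigr)\|h\|^2 .
\]
For fixed $\eta$, the right-hand side is $O_P(\gamma_n+n^{-1}+n^{-(2q+1)/2})$ by
Theorem~\ref{thm2} and (A.4). Since $n^{-1}\le\gamma_n$, and since the bound
\eqref{event} can be made arbitrarily small, \eqref{rate} follows.

By \eqref{model} and \eqref{est}, the difference that is squared in \eqref{pred}
equals $\langle h,X_{n+1}-\E X\rangle+c$, where
\[
c=\ah_0-\alpha_0+\langle h,\E X\rangle
=\overline\varepsilon-\langle h,\overline X-\E X\rangle=O_P(n^{-1/2}).
\]
Given $(\ah_0,\ah)$, its mean square is $\|h\|_\Gamma^2+c^2$. This proves
\eqref{pred}.\qed

\subsection{Proof of Proposition \ref{prop1}}

We give $X$ rare oscillating components, each of which vanishes on one of the
grids. Take smooth functions $\psi_{Nl}$, $N\ge1$, $1\le l\le2^N$, with
$\|\psi_{Nl}\|=1$ and pairwise disjoint supports. Choose $c_N>0$ so small that
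\begin{equation}\label{small}
c_N\sum_{l=1}^{2^N}\sum_{j=0}^m\|\psi_{Nl}^{(j)}\|_\infty\le2^{-N^2}.
\end{equation}
By the Riemann--Lebesgue lemma there are increasing integers $n_N\ge c_N^{-N}$
such that $\int_0^1\psi_{N1}(t)^2\cos^2(\pi n_Nt)\,dt\ge1/3$. The function
$\psi_{N1}(t)\cos^2(\pi n_Nt)$ then has norm between $1/3$ and $1$. Dividing it
by its norm gives a function $\phi_{N1}$ that vanishes on the grid with $p=n_N$
and satisfies
\[
\langle\phi_{N1},\psi_{N1}\rangle\ge1/3,\qquad|\phi_{N1}|\le3|\psi_{N1}|.
\]
For $l>1$ put $\phi_{Nl}=\psi_{Nl}$. The $\phi_{Nl}$ are orthonormal. Let
$\xi_{Nl}$ be independent symmetric variables, with $|\xi_{Nl}|=1$ for $l>1$,
while $|\xi_{N1}|=2^{N/2}$ with probability $2^{-N}$ and $\xi_{N1}=0$ otherwise.
All have variance one. For signs $\theta=(\theta_N)$ define
\[
X=\sum_Nc_N\sum_l\xi_{Nl}\phi_{Nl},\qquad
\alpha_\theta=\sum_N\theta_Nc_N\psi_{N1},
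\]
and let the $X_i$ be independent copies of $X$.

We first check the assumptions. By \eqref{small}, $\alpha_\theta\in H$. Almost
surely only finitely many $\xi_{N1}$ are nonzero, so \eqref{small} also shows
that $X$ is Lipschitz. The $N$th block of $X$ is bounded by
$3\cdot2^{N/2-N^2}$, and the first $M$ blocks lie in a space of dimension less
than $2^{M+1}$. Hence (A.3) holds for every $q$. On the span of the $N$th block,
$\Gamma$ is $c_N^2$ times the identity. There we choose the eigenfunctions
$2^{-N/2}\sum_l\pm\phi_{Nl}$, with signs given by the rows of a Hadamard matrix
of order $2^N$. Their scores satisfy
\[
\E\tau_{ri}^4\le c_N^4\Bigl(3+4^{-N}\sum_l\E\xi_{Nl}^4\Bigr)
\le4c_N^4=4\lambda_r^2 .
\]
As the curves are independent, (A.4) holds with $C_2=4$.

Now let $n=p=n_N$, and write $\Prob_\theta$ for probabilities under the slope
$\alpha_\theta$. The variable $\xi_{N1}$ does not affect the values of $X$ on
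the grid. Both it and $\theta_N$ enter the response only through the product
$\theta_N\xi_{N1}$. By symmetry, the law of $\ah$ does not depend on $\theta_N$.
The event $A_N=\{\theta_N\langle\ah,\phi_{N1}\rangle\le0\}$ therefore has
$\Prob_\theta$-probability at least $1/2$ on average over independent uniform
signs. By Fatou's lemma, applied to $1-\Prob_\theta(A_N)$, some fixed $\theta$
satisfies $\limsup_N\Prob_\theta(A_N)\ge1/2$. On $A_N$,
\[
\|\ah-\alpha_\theta\|_\Gamma^2
\ge c_N^2\langle\ah-\alpha_\theta,\phi_{N1}\rangle^2
\ge c_N^4/9\ge n_N^{-4/N}/9 .
\]
This excludes the rate $O_P(n^{-\beta})$ for every $\beta>0$.\qed

\begin{thebibliography}{99}

\bibitem{CY}
\textsc{Cai, T. T.} and \textsc{Yuan, M.} (2012). Minimax and adaptive
prediction for functional linear regression. \textit{J. Amer. Statist. Assoc.}
\textbf{107} 1201--1216.

\bibitem{CD}
\textsc{Caponnetto, A.} and \textsc{De Vito, E.} (2007). Optimal rates for the
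regularized least-squares algorithm. \textit{Found. Comput. Math.} \textbf{7}
331--368.

\bibitem{CCKS}
\textsc{Cardot, H., Crambes, C., Kneip, A.} and \textsc{Sarda, P.} (2007).
Smoothing splines estimators in functional linear regression with
errors-in-variables. \textit{Comput. Statist. Data Anal.} \textbf{51}
4832--4848.

\bibitem{CKS}
\textsc{Crambes, C., Kneip, A.} and \textsc{Sarda, P.} (2009). Smoothing splines
estimators for functional linear regression. \textit{Ann. Statist.} \textbf{37}
35--72.

\bibitem{HE}
\textsc{Hsing, T.} and \textsc{Eubank, R.} (2015). \textit{Theoretical
Foundations of Functional Data Analysis, with an Introduction to Linear
Operators}. Wiley, Chichester.

\bibitem{HKZ}
\textsc{Hsu, D., Kakade, S. M.} and \textsc{Zhang, T.} (2014). Random design
analysis of ridge regression. \textit{Found. Comput. Math.} \textbf{14}
569--600.

\bibitem{KN}
\textsc{Kalogridis, I.} and \textsc{Nagy, S.} (2023). Robust functional
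regression with discretely sampled predictors. arXiv:2311.13291.

\bibitem{KLO}
\textsc{Kneip, A., Liebl, D.} and \textsc{Otto, S.} (2026). Combining concurrent
and historical functional linear regression. arXiv:2608.19874.

\bibitem{MR}
\textsc{Mourtada, J.} and \textsc{Rosasco, L.} (2022). An elementary analysis of
ridge regression with random design. arXiv:2203.08564.

\bibitem{Pi}
\textsc{Pinkus, A.} (1985). \textit{$n$-Widths in Approximation Theory}.
Springer, Berlin.

\bibitem{Sp}
\textsc{Sphabmixay, S.} (2026). Optimal estimation for functional linear
regression with noisy discretized data. arXiv:2609.08671.

\bibitem{TN}
\textsc{Tong, H.} and \textsc{Ng, M.} (2018). Analysis of regularized least
squares for functional linear regression model. \textit{J. Complexity}
\textbf{49} 85--94.

\bibitem{Ut}
\textsc{Utreras, F.} (1983). Natural spline functions, their associated
eigenvalue problem. \textit{Numer. Math.} \textbf{42} 107--117.

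\bibitem{YY}
\textsc{Yan, S.} and \textsc{Yao, F.} (2026). Functional linear regression from
sparse to dense designs: a pooling-ridge method and minimax optimality.
arXiv:2608.25468.

\bibitem{YC}
\textsc{Yuan, M.} and \textsc{Cai, T. T.} (2010). A reproducing kernel Hilbert
space approach to functional linear regression. \textit{Ann. Statist.}
\textbf{38} 3412--3444.

\end{thebibliography}
\end{document}
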